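\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EC}{\overset{E}{\longrightarrow}}
\newcommand{\CC}{\overset{C}{\longrightarrow}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Spectral stability for fourth order Steklov problems]{A short proof of spectral stability for two fourth order Steklov problems under domain perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrero and Lamberti proved that the resolvent operators of the Dirichlet Biharmonic Steklov (DBS) problem, and of its variant with Hessian energy, converge compactly under a class of boundary perturbations which allows unbounded curvatures. We give a short proof of their theorem, with the same hypotheses and the same connecting operators. The Rellich identity, applied with one vector field on all the domains, turns the boundary term into a volume integral which passes to the limit at once. Compact convergence then requires no uniform elliptic estimate, no uniform trace theorem and no comparison of overlapping charts. The argument also shows that $C^1$ convergence of the boundaries is enough for the stability of the DBS spectrum.
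\end{abstract}

\maketitle

\section{Introduction}

A Steklov problem is an elliptic eigenvalue problem whose spectral parameter sits in the boundary condition. This paper concerns two such problems for the biharmonic operator on a bounded domain $\Omega\subset\R^N$, $N\ge2$. The first is the Dirichlet Biharmonic Steklov (DBS) problem
\begin{equation}\label{eq:DBS}
\begin{cases}
\Delta^2u=0, & \text{in }\Omega,\\
u=0, & \text{on }\partial\Omega,\\
\Delta u=d\,u_\nu, & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal. The second is the modified problem
\begin{equation}\label{eq:MDBS}
\begin{cases}
\Delta^2u=0, & \text{in }\Omega,\\
u=0, & \text{on }\partial\Omega,\\
\Delta u-Ku_\nu=\delta\,u_\nu, & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $K$ is the sum of the principal curvatures. Both are understood in the weak sense: one looks for a nonzero $u\in V(\Omega):=H^2(\Omega)\cap H^1_0(\Omega)$ such that
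\begin{equation}\label{eq:weak}
\int_\Omega Lu\cdot Lv\,dx=\lambda\int_{\partial\Omega}u_\nu v_\nu\,dS\qquad\text{for all }v\in V(\Omega).
\end{equation}
Here $L=\Delta$ and $\lambda=d$ for \eqref{eq:DBS}, while $L=D^2$ and $\lambda=\delta$ for \eqref{eq:MDBS}, with the Frobenius product of matrices. In each case the eigenvalues form a positive divergent sequence.

Problem \eqref{eq:DBS} goes back at least to Kuttler and Sigillito \cite{KuSi}. Its first eigenvalue on varying domains was studied in \cite{BuFeGa,BuGa}. Within the class of convex domains, Bucur and Gazzola \cite{BuGa} proved that this eigenvalue is continuous for the Hausdorff distance, and Ferraresso and Lamberti \cite{FerLa} extended the result to all eigenvalues. Both papers rely on Fichera's duality principle.

Without convexity, the reference result is due to Ferrero and Lamberti \cite[Theorem 3.2]{FL}. They consider $C^{1,1}$ domains $\Omega_\eps$ converging to $\Omega$ in the sense of condition \eqref{eq:assumptions} below, which comes from Arrieta and Lamberti \cite{ArLa}. They prove that the resolvent operators of both problems converge compactly, so that eigenvalues and eigenfunctions are stable. The proof starts from an $H^2$ estimate uniform in $\eps$, obtained by difference quotients. It continues with uniform $H^{1/2}$ trace bounds and a study of the transition maps between deformed charts, which are used in several passages to the limit in boundary integrals. Uniform $H^2$ estimates of this kind were later derived from the theory of Sobolev multipliers by Lamberti and Zaccaron \cite{LaZa}.

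Our aim is to prove the same theorem, stated here as Theorem \ref{t:main}, without this apparatus. Let $X$ be a Lipschitz extension of the normal of the limit domain. Since $X\cdot\nu$ tends uniformly to $1$ on $\partial\Omega_\eps$, the Rellich identity gives, uniformly for $u\in V(\Omega_\eps)$,
\[
(1+o(1))\int_{\partial\Omega_\eps}u_\nu^2\,dS
=\int_{\Omega_\eps}\Big(2\Delta u\,X\cdot\nabla u+2(DX\,\nabla u)\cdot\nabla u-|\nabla u|^2\dive X\Big)dx .
\]
The coefficients on the right do not depend on $\eps$. Second derivatives enter only through $\Delta u$, and they enter linearly. Moreover, a bound on $\Delta u$ in $L^2$ already yields strong compactness of $\nabla u$ in $L^2$. Hence the boundary term is continuous along weakly convergent sequences, and one energy identity, formula \eqref{eq:energy}, gives both parts of compact convergence. The uniform $H^2$ estimate is not used. We recover it afterwards in a few lines, so that the convergence of the eigenfunctions can be read in $H^2$, as in \cite{FL}.

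In this argument the second derivatives of the boundary matter only for the construction of test functions. For the DBS problem there is another choice of test functions, and we obtain stability under $C^1$ convergence of the boundaries. This answers \cite[Open Problem 5.1]{FL} for the oscillating boundaries considered there in the range $1<\alpha\le3/2$. The endpoint $\alpha=1$ is not treated.

The individual tools are known. The identity is due to Rellich \cite{Re}, and its use for bounding normal derivatives is classical \cite[Chapter 5]{Ne}. It has been applied to inequalities for DBS eigenvalues in \cite{KuSi,HaSi}. The combination of weak compactness with strongly convergent test functions is Mosco's \cite{Mo}. The boundary layer estimate in Lemma \ref{l:chart} follows the idea of \cite[Lemma 6.2]{ArLa} and \cite[Lemma 3.1]{FL}. The argument for the strong convergence of gradients, and the test functions of our last section, appear in \cite[Section 5]{FL} in connection with the Navier problem. What we add is the use of the Rellich identity to pass to the limit, and the resulting reduction of the proof.

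Section \ref{s:prelim} collects the definitions and the classical results that we use. Section \ref{s:main} contains the complete proof of the stability theorem. Section \ref{s:C1} treats $C^1$ perturbations for the DBS problem.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Compact convergence and spectral stability}

Let $\mathcal H_\eps$, $0\le\eps\le\eps_0$, be Hilbert spaces. A \emph{connecting system} is a family of linear maps $E_\eps:\mathcal H_0\to\mathcal H_\eps$ such that $\|E_\eps u\|_{\mathcal H_\eps}\to\|u\|_{\mathcal H_0}$ for every $u\in\mathcal H_0$. We write $u_\eps\EC u$ when $\|u_\eps-E_\eps u\|_{\mathcal H_\eps}\to0$. All limits are taken as $\eps\to0$. We keep the index $\eps$ when passing to sequences and subsequences.

\begin{definition}\label{d:CC}
Let $B_\eps$ be compact operators on $\mathcal H_\eps$, $0\le\eps\le\eps_0$. We say that $B_\eps$ converges compactly to $B_0$, and write $B_\eps\CC B_0$, if
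\begin{itemize}
\item[(a)] $w_\eps\EC w$ implies $B_\eps w_\eps\EC B_0w$;
\item[(b)] whenever $\|w_\eps\|_{\mathcal H_\eps}=1$, every sequence $\eps\to0$ has a subsequence along which $B_\eps w_\eps$ is $E$-convergent.
\end{itemize}
\end{definition}

As in \cite{FL}, the spectral consequences are drawn from a general theorem of Vainikko \cite[Theorem 6.3]{Va}, see also \cite[Theorem 4.10]{ArCaLo}.

\begin{theorem}\label{t:vai}
Let $B_\eps$, $0\le\eps\le\eps_0$, be non-negative compact self-adjoint operators of infinite rank, with positive eigenvalues $\mu_1(\eps)\ge\mu_2(\eps)\ge\dots$ listed with multiplicity. If $B_\eps\CC B_0$, the following hold.
\begin{itemize}
\item[(i)] $\mu_n(\eps)\to\mu_n(0)$ for every $n$.
\item[(ii)] If $u_n(\eps)$, $n\ge1$, are orthonormal eigenvectors for $\mu_n(\eps)$, there are orthonormal eigenvectors $u_n(0)$ for $\mu_n(0)$ and a sequence $\eps\to0$ along which $u_n(\eps)\EC u_n(0)$ for all $n$.
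\item[(iii)] Let $I$ be a finite set of consecutive indices such that $\mu_n(0)\ne\mu_m(0)$ for $n\in I$, $m\notin I$. Then any orthonormal eigenvectors $u_n(0)$ for $\mu_n(0)$, $n\in I$, are $E$-limits of orthonormal vectors in the sum of the eigenspaces of $\mu_n(\eps)$, $n\in I$.
\end{itemize}
\end{theorem}

\subsection{Classes of domains}

We use the classes of \cite[Definition 2.6]{FL}. An \emph{atlas} $\mathcal A$ consists of a number $\rho>0$, integers $s'<s$, open cuboids $V_1,\dots,V_s$ and rotations $r_1,\dots,r_s$ such that $r_j(V_j)=W_j\times(a_j,b_j)$, with $W_j$ a cuboid in $\R^{N-1}$. When working in $V_j$ we always use the coordinates $(x',x_N)$ given by $r_j$, and we omit $r_j$ from the notation.

A bounded domain $\Omega$ is of class $C^{1,1}(\mathcal A)$ if the sets $\{x\in V_j:d(x,\partial V_j)>\rho\}$ cover $\Omega$, each of them meets $\Omega$, $V_j\subset\Omega$ for $j>s'$, and
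\[
\Omega\cap V_j=\{x'\in W_j,\ a_j<x_N<g_j(x')\}\qquad\text{for }j\le s',
\]
where $g_j\in C^{1,1}(\overline{W_j})$ and $a_j+\rho\le g_j\le b_j-\rho$.

We call a bounded domain \emph{admissible} if it is Lipschitz and satisfies a uniform exterior ball condition. Domains of class $C^{1,1}(\mathcal A)$ are admissible.

\subsection{Function spaces}

Let $U$ be admissible and let $V(U)=H^2(U)\cap H^1_0(U)$. For $u\in V(U)$, \emph{the functions $u$, $\nabla u$, $\Delta u$, $D^2u$ are computed in $U$ and then extended by zero to $\R^N$.} The symbol $\|\cdot\|$ denotes the norm of $L^2(\R^N)$. With this convention $u\in H^1(\R^N)$.

We use the standard trace theory on Lipschitz domains. In particular, $u\mapsto\nabla u$ is compact from $H^2(U)$ to $L^2(\partial U)$, and $\nabla u=u_\nu\nu$ on $\partial U$ for $u\in V(U)$. Also, a function in $H^1(\R^N)$ which vanishes a.e.\ outside $U$ belongs to $H^1_0(U)$.

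We also use the classical regularity theorem for the Dirichlet Laplacian:
\begin{equation}\label{eq:reg}
u\in H^1_0(U),\ \ \Delta u\in L^2(U)\quad\Longrightarrow\quad u\in H^2(U),\ \ \|u\|_{H^2(U)}\le C_U\|\Delta u\|_{L^2(U)} .
\end{equation}
See \cite[Chapter 2]{Gr} for $C^{1,1}$ domains and \cite{Ad} for admissible ones. Nothing is assumed about the dependence of $C_U$ on $U$.

Finally, if $U$ lies in a ball $B$, the identity $\|\nabla u\|^2=-\int u\,\Delta u\,dx$ and the Poincar\'e inequality in $B$ give
\begin{equation}\label{eq:poinc}
\|u\|_{H^1(\R^N)}\le C_B\|\Delta u\|\le C_B\sqrt N\,\|D^2u\|\qquad\text{for all }u\in V(U).
\end{equation}

\section{Strong spectral convergence for the two Steklov problems}\label{s:main}

\subsection{The functional setting}

Fix $L=\Delta$ or $L=D^2$, and let $U$ be admissible. By \eqref{eq:reg}, $V(U)$ is a Hilbert space with the norm $\|Lu\|$. Put
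\[
J_U(u,v)=\int_{\partial U}u_\nu v_\nu\,dS .
\]
The Riesz theorem defines an operator $S_U$ on $V(U)$ by
\begin{equation}\label{eq:S}
\int_U L(S_Uw)\cdot Lv\,dx=J_U(w,v)\qquad\text{for all }w,v\in V(U).
\end{equation}
It is non-negative and self-adjoint, and it is compact because the trace is compact. Its positive eigenvalues are the reciprocals of the eigenvalues of \eqref{eq:weak} in $U$, with the same eigenfunctions. We write $S_\eps,J_\eps$ for $U=\Omega_\eps$ and $S,J$ for $U=\Omega$. For the two choices of $L$, the operators $S_\eps$ are those denoted by $S_{\Delta,\eps}$ and $S_{D^2,\eps}$ in \cite{FL}.

From now on $C$ denotes constants independent of $\eps$ and of the functions involved, and $\eps_0$ is reduced whenever necessary.

\subsection{Domain perturbations and the operators $E_\eps$}

Let $\Omega_\eps$ and $\Omega$ be of class $C^{1,1}(\mathcal A)$, with profiles $g_{\eps,j}$ and $g_j$. The hypothesis of \cite{FL} is that there are numbers $\kappa_\eps>0$ such that
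\begin{equation}\label{eq:assumptions}
\begin{gathered}
\max_{j\le s'}\|g_{\eps,j}-g_j\|_{L^\infty(W_j)}<\kappa_\eps,\qquad \kappa_\eps\to0,\\
\eta_\eps:=\max_{j\le s',\ 0\le|\beta|\le2}\frac{\|D^\beta(g_{\eps,j}-g_j)\|_{L^\infty(W_j)}}{\kappa_\eps^{3/2-|\beta|}}\to0 .
\end{gathered}
\end{equation}
In particular $g_{\eps,j}\to g_j$ in $C^1(\overline{W_j})$.

We recall the connecting system of \cite{FL}. Fix $\hat k>6$ and put $k_\eps=\hat k\kappa_\eps$. We may assume $k_\eps<\rho$ and $\kappa_\eps,\eta_\eps\le1$. For $j\le s'$ and $x\in\Omega_\eps\cap V_j$ set
\begin{gather*}
\Psi_{\eps,j}(x)=(x',x_N-h_{\eps,j}(x)),\\
h_{\eps,j}(x)=\big(g_{\eps,j}(x')-g_j(x')\big)\Big(1+\frac{x_N-g_{\eps,j}(x')}{k_\eps}\Big)_+^3 .
\end{gather*}
Since $|\partial_Nh_{\eps,j}|\le3/\hat k<1/2$, the map $\Psi_{\eps,j}$ is a $C^{1,1}$ diffeomorphism of $\Omega_\eps\cap V_j$ onto $\Omega\cap V_j$, with Jacobian between $1/2$ and $3/2$. It preserves $x'$, sends the graph of $g_{\eps,j}$ to that of $g_j$, and is the identity outside the layer
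\[
\Lambda_{\eps,j}=\{x'\in W_j,\ g_{\eps,j}(x')-k_\eps<x_N<g_{\eps,j}(x')\}.
\]
The image $\Lambda_{\eps,j}'=\Psi_{\eps,j}(\Lambda_{\eps,j})\subset\Omega$ has vertical thickness at most $(\hat k+1)\kappa_\eps$.

Fix $\psi_j\in C_c^\infty(V_j)$, independent of $\eps$, with $\sum_j\psi_j=1$ on the closures of $\Omega$ and of all the $\Omega_\eps$. Define $E_\eps:V(\Omega)\to V(\Omega_\eps)$ by
\begin{equation}\label{eq:E}
E_\eps u=\sum_{j\le s'}(\psi_ju)\circ\Psi_{\eps,j}+\sum_{j>s'}\psi_ju ,
\end{equation}
where the $j$-th term is extended by zero outside $V_j$.

The full strength of \eqref{eq:assumptions} is used only through the next estimate.

\begin{lemma}\label{l:chart}
Assume \eqref{eq:assumptions}. For $j\le s'$ and $v\in H^2(\Omega)$,
\begin{equation}\label{eq:chart}
\big\|D^2(v\circ\Psi_{\eps,j})-(D^2v)\circ\Psi_{\eps,j}\big\|_{L^2(\Omega_\eps\cap V_j)}\le C\eta_\eps\|v\|_{H^2(\Omega)} .
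\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$. By \eqref{eq:assumptions}, $|\nabla g_\eps|\le C$ and $|D^2g_\eps|\le C\kappa_\eps^{-1}$. Hence the derivatives of order $m\le2$ of the cubic factor in $h_\eps$ are bounded by $C\kappa_\eps^{-m}$. The Leibniz rule gives $|D^mh_\eps|\le C\eta_\eps\kappa_\eps^{3/2-m}$ for $m=1,2$. By the chain rule,
\[
D^2(v\circ\Psi_\eps)=D\Psi_\eps^T\,\big((D^2v)\circ\Psi_\eps\big)\,D\Psi_\eps-\big((\partial_Nv)\circ\Psi_\eps\big)\,D^2h_\eps .
\]
So the difference in \eqref{eq:chart} vanishes outside $\Lambda_\eps$, and on $\Lambda_\eps$ it is bounded by
\[
C\eta_\eps\big(|D^2v|+\kappa_\eps^{-1/2}|\partial_Nv|\big)\circ\Psi_\eps .
\]
The interval $I_{x'}=(a,g(x'))$ has length at least $\rho$, so $H^1(I_{x'})$ embeds in $L^\infty(I_{x'})$ with a constant independent of $x'$. Therefore
\[
\int_{\Lambda_\eps'}|\partial_Nv|^2dx\le C\kappa_\eps\int_W\|\partial_Nv(x',\cdot)\|_{H^1(I_{x'})}^2\,dx'\le C\kappa_\eps\|v\|_{H^2(\Omega)}^2 .
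\]
The change of variables $y=\Psi_\eps(x)$ now gives \eqref{eq:chart}.
\end{proof}

The proof of compact convergence will use only three properties, which we state for admissible domains $\Omega_\eps,\Omega$ and linear maps $E_\eps:V(\Omega)\to V(\Omega_\eps)$.
\begin{itemize}
\item[(H1)] All the domains lie in one ball $B$, $|\Omega_\eps\setminus\Omega|\to0$, and each compact subset of $\Omega$ lies in $\Omega_\eps$ for small $\eps$.
\item[(H2)] There is a Lipschitz vector field $X$ on $\R^N$ such that $X\cdot\nu=1$ a.e.\ on $\partial\Omega$ and $\tau_\eps:=\|X\cdot\nu-1\|_{L^\infty(\partial\Omega_\eps)}\to0$.
\item[(H3)] $\|LE_\eps u-Lu\|\to0$ for every $u\in V(\Omega)$.
\end{itemize}
In (H2), $\nu$ is the normal to the boundary in question. Note that (H3) makes $E_\eps$ a connecting system.

\begin{lemma}\label{l:H}
Let $\Omega_\eps,\Omega$ be of class $C^{1,1}(\mathcal A)$. If $g_{\eps,j}\to g_j$ in $C^1(\overline{W_j})$ for all $j\le s'$, then {\rm(H1)} and {\rm(H2)} hold. If \eqref{eq:assumptions} holds, then the maps \eqref{eq:E} satisfy {\rm(H3)} for both choices of $L$.
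\end{lemma}

\begin{proof}
A point which belongs to exactly one of $\Omega_\eps,\Omega$ lies between the graphs of $g_{\eps,j}$ and $g_j$ for some $j\le s'$. This gives (H1).

For $x\in V_j$, let $n_j(x)$ and $n_{\eps,j}(x)$ be the upward unit normals to the graphs of $g_j$ and $g_{\eps,j}$ at the points over $x'$. Then $n_j$ is Lipschitz and $n_{\eps,j}\to n_j$ uniformly. Put $X=\sum_{j\le s'}\psi_jn_j$. Since $\sum_{j\le s'}\psi_j=1$ on all the boundaries, we have $X=\nu$ on $\partial\Omega$ and $X-\nu=\sum_{j\le s'}\psi_j(n_j-n_{\eps,j})$ on $\partial\Omega_\eps$. This gives (H2).

Finally, let $u\in V(\Omega)$, $j\le s'$ and $v=\psi_ju$. Extended by zero, the functions $(D^2v)\circ\Psi_{\eps,j}$ and $D^2v$ differ only by their respective parts on $\Lambda_{\eps,j}$ and $\Lambda_{\eps,j}'$. By \eqref{eq:chart} and a change of variables,
\[
\|D^2(v\circ\Psi_{\eps,j})-D^2v\|\le C\eta_\eps\|v\|_{H^2(\Omega)}+C\|D^2v\|_{L^2(\Lambda_{\eps,j}')}\to0,
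\]
because $|\Lambda_{\eps,j}'|\to0$. Summing over $j$ gives (H3) for $L=D^2$, and taking the matrix trace gives it for $L=\Delta$.
\end{proof}

\subsection{The stability result}

We can now state the theorem of Ferrero and Lamberti.

\begin{theorem}\label{t:main}
Let $\Omega_\eps$, $0<\eps\le\eps_0$, and $\Omega$ be domains of class $C^{1,1}(\mathcal A)$ satisfying \eqref{eq:assumptions}. Then, both for $L=\Delta$ and for $L=D^2$, we have $S_\eps\CC S$ with respect to the operators \eqref{eq:E}. In particular, the eigenvalues and eigenfunctions of \eqref{eq:DBS} and \eqref{eq:MDBS} converge in the sense of Theorem \ref{t:vai}.
\end{theorem}

\begin{proof}
Combine Lemma \ref{l:H} with Proposition \ref{p:criterion} below, and apply Theorem \ref{t:vai}.
\end{proof}

In the next three statements the domains need only be admissible. For $u_\eps\in V(\Omega_\eps)$ and $u\in V(\Omega)$, we write $u_\eps\rightharpoonup u$ along a sequence $\eps\to0$ if
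\[
u_\eps\to u\ \text{ strongly in }H^1(\R^N)\qquad\text{and}\qquad Lu_\eps\to Lu\ \text{ weakly in }L^2(\R^N).
\]
For either choice of $L$, this implies that $\Delta u_\eps\to\Delta u$ weakly in $L^2(\R^N)$.

\begin{lemma}\label{l:compact}
Assume {\rm(H1)}. Every sequence $u_\eps\in V(\Omega_\eps)$, $\eps\to0$, with $\|Lu_\eps\|$ bounded has a subsequence such that $u_\eps\rightharpoonup u$ for some $u\in V(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq:poinc} the sequence is bounded in $H^1_0(B)$. Along a subsequence, $u_\eps\to u$ weakly in $H^1(\R^N)$ and strongly in $L^2(\R^N)$, and $Lu_\eps\to f$ weakly in $L^2(\R^N)$. Since $|\Omega_\eps\setminus\Omega|\to0$, both $u$ and $f$ vanish a.e.\ outside $\Omega$. In particular $u\in H^1_0(\Omega)$.

Each test function in $C_c^\infty(\Omega)$ is supported in $\Omega_\eps$ for small $\eps$, so $Lu=f$ in the sense of distributions in $\Omega$. Thus $\Delta u\in L^2(\Omega)$, and $u\in V(\Omega)$ by \eqref{eq:reg}. Finally,
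\[
\|\nabla u_\eps\|^2=-\int u_\eps\,\Delta u_\eps\,dx\longrightarrow-\int u\,\Delta u\,dx=\|\nabla u\|^2,
\]
so the gradients converge strongly.
\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{l:boundary}
Assume {\rm(H1)} and {\rm(H2)}. Then
\begin{itemize}
\item[(i)] $J_\eps(u,u)\le C\|Lu\|^2$ for all $u\in V(\Omega_\eps)$ and all small $\eps$;
\item[(ii)] if $w_\eps\rightharpoonup w$ and $z_\eps\rightharpoonup z$, then $J_\eps(w_\eps,z_\eps)\to J(w,z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be $\Omega_\eps$ or $\Omega$, and let $u\in V(U)$. The field $G=2(X\cdot\nabla u)\nabla u-|\nabla u|^2X$ belongs to $W^{1,1}(U)$. On $\partial U$ we have $\nabla u=u_\nu\nu$, hence $G\cdot\nu=(X\cdot\nu)u_\nu^2$. In $\dive G$ the two terms $\pm2(D^2u\,X)\cdot\nabla u$ cancel. The divergence theorem therefore gives the Rellich identity
\begin{equation}\label{eq:rellich}
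\int_{\partial U}(X\cdot\nu)\,u_\nu^2\,dS=R(u),
\end{equation}
where
\[
R(u):=\int_{\R^N}\Big(2\Delta u\,X\cdot\nabla u+2(DX\,\nabla u)\cdot\nabla u-|\nabla u|^2\dive X\Big)dx .
\]
By (H2), $R(u)=J(u,u)$ for $u\in V(\Omega)$, and
\begin{equation}\label{eq:JR}
|R(u)-J_\eps(u,u)|\le\tau_\eps J_\eps(u,u)\qquad\text{for }u\in V(\Omega_\eps).
\end{equation}
Since $X$ and $DX$ are bounded on $B$, \eqref{eq:poinc} gives $|R(u)|\le C\|Lu\|^2$. Thus (i) holds as soon as $\tau_\eps\le1/2$.

If $u_\eps\rightharpoonup u$, then $\nabla u_\eps$ converges strongly and $\Delta u_\eps$ weakly in $L^2(\R^N)$, so $R(u_\eps)\to R(u)$. By (i) and \eqref{eq:JR}, $J_\eps(u_\eps,u_\eps)\to J(u,u)$. Applying this to $u_\eps=w_\eps\pm z_\eps$ and subtracting gives (ii).
\end{proof}

\begin{proposition}\label{p:criterion}
If {\rm(H1)}, {\rm(H2)} and {\rm(H3)} hold, then $S_\eps\CC S$.
\end{proposition}

\begin{proof}
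By \eqref{eq:S} and Lemma \ref{l:boundary}\,(i), the operators $S_\eps$ are uniformly bounded for small $\eps$. Take a sequence $\eps\to0$ and $w_\eps\in V(\Omega_\eps)$ with $\|Lw_\eps\|$ bounded. By Lemma \ref{l:compact} we may assume $w_\eps\rightharpoonup w$. Put
\[
z_\eps=S_\eps w_\eps-E_\eps Sw\in V(\Omega_\eps).
\]
Then $\|Lz_\eps\|$ is bounded, so we may also assume $z_\eps\rightharpoonup z$. Using \eqref{eq:S} in $\Omega_\eps$, then Lemma \ref{l:boundary}\,(ii) and (H3), and finally \eqref{eq:S} in $\Omega$, we obtain
\begin{equation}\label{eq:energy}
\|Lz_\eps\|^2=J_\eps(w_\eps,z_\eps)-\int L(E_\eps Sw)\cdot Lz_\eps\,dx
\longrightarrow J(w,z)-\int L(Sw)\cdot Lz\,dx=0 .
\end{equation}
Thus $S_\eps w_\eps\EC Sw$ along a subsequence. This proves condition (b) of Definition \ref{d:CC}.

If $w_\eps\EC w_0$, then $Lw_\eps\to Lw_0$ in $L^2(\R^N)$ by (H3). So the argument applies to every sequence $\eps\to0$, and it always gives $w=w_0$. Hence the whole family $S_\eps w_\eps$ is $E$-convergent to $Sw_0$, which is condition (a).
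\end{proof}

This completes the proof of Theorem \ref{t:main}. In \cite{FL} the convergence is also expressed in the $H^2$ norms. That formulation follows from Lemma \ref{l:chart} by the usual absorption argument.

\begin{proposition}\label{p:H2}
Under the assumptions of Theorem \ref{t:main},
\begin{equation}\label{eq:H2}
\|w\|_{H^2(\Omega_\eps)}\le C\|\Delta w\|\qquad\text{for all }w\in V(\Omega_\eps)\text{ and all small }\eps.
\end{equation}
Consequently $u_\eps\EC u$ if and only if $\|u_\eps-E_\eps u\|_{H^2(\Omega_\eps)}\to0$, and in this case $\|u_\eps-u\|_{H^2(\Omega_\eps\cap\Omega)}\to0$.
\end{proposition}

\begin{proof}
Put $w_j=\psi_jw$, so that $\|\Delta w_j\|\le C\|\Delta w\|$ by \eqref{eq:poinc}. For $j>s'$ we have $w_j\in V(\Omega)$, and \eqref{eq:reg} in $\Omega$ gives $\|D^2w_j\|\le C\|\Delta w_j\|$. For $j\le s'$, the function $v=w_j\circ\Psi_{\eps,j}^{-1}$, extended by zero, belongs to $V(\Omega)$. By \eqref{eq:reg} in $\Omega$, a change of variables and \eqref{eq:chart},
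\[
\|v\|_{H^2(\Omega)}\le C\|(\Delta v)\circ\Psi_{\eps,j}\|_{L^2(\Omega_\eps\cap V_j)}\le C\|\Delta w_j\|+C\eta_\eps\|v\|_{H^2(\Omega)} .
\]
For small $\eps$ the last term can be absorbed on the left. Using \eqref{eq:chart} once more, we get $\|D^2w_j\|\le C\|v\|_{H^2(\Omega)}\le C\|\Delta w_j\|$. Summing over $j$ and recalling \eqref{eq:poinc} proves \eqref{eq:H2}, and with it the stated equivalence.

If $u_\eps\EC u$, then $D^2u_\eps\to D^2u$ in $L^2(\R^N)$ by \eqref{eq:H2} and (H3). By Lemma \ref{l:compact} and uniqueness of the limit, $u_\eps\to u$ in $H^1(\R^N)$ as well. This gives the last assertion.
\end{proof}

\section{The DBS problem under $C^1$ perturbations}\label{s:C1}

For $L=\Delta$, property (H3) can be obtained from (H1) by changing the connecting system. Given $u\in V(\Omega)$, let $\widetilde E_\eps u\in H^1_0(\Omega_\eps)$ be the solution of
\[
\Delta(\widetilde E_\eps u)=\Delta u\qquad\text{in }\Omega_\eps,
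\]
where, as always, $\Delta u$ is extended by zero. By \eqref{eq:reg}, $\widetilde E_\eps u\in V(\Omega_\eps)$.

\begin{theorem}\label{t:C1}
Let $L=\Delta$, and let $\Omega_\eps,\Omega$ be admissible domains satisfying {\rm(H1)} and {\rm(H2)}. Then $S_\eps\CC S$ with respect to $\widetilde E_\eps$. This applies in particular to domains of class $C^{1,1}(\mathcal A)$ with $g_{\eps,j}\to g_j$ in $C^1(\overline{W_j})$ for all $j\le s'$.
\end{theorem}

\begin{proof}
By (H1), $|\Omega\setminus\Omega_\eps|\to0$. Hence $\|\Delta\widetilde E_\eps u-\Delta u\|=\|\Delta u\|_{L^2(\Omega\setminus\Omega_\eps)}\to0$, and Proposition \ref{p:criterion} applies. The last statement follows from Lemma \ref{l:H}.
\end{proof}

We end with the oscillating boundaries of \cite[Section 4]{FL}. Let $W\subset\R^{N-1}$ be a cuboid or a bounded $C^{1,1}$ domain, and let $b\in C^{1,1}(\R^{N-1})$ be non-negative and $\mathbb Z^{N-1}$-periodic. Put $g_\eps(x')=\eps^\alpha b(x'/\eps)$ and
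\[
\Omega=W\times(-1,0),\qquad \Omega_\eps=\{x'\in W,\ -1<x_N<g_\eps(x')\}.
\]
Stability is proved in \cite{FL} for $\alpha>3/2$. For the DBS problem, the range $1\le\alpha\le3/2$ is left there as Open Problem 5.1.

\begin{corollary}
If $\alpha>1$, the eigenvalues and eigenfunctions of \eqref{eq:DBS} in $\Omega_\eps$ converge to those in $\Omega$ in the sense of Theorem \ref{t:vai}, with respect to $\widetilde E_\eps$.
\end{corollary}

\begin{proof}
Each of these domains is Lipschitz and is the intersection of a cylinder, a half-space and a $C^{1,1}$ subgraph. It is therefore admissible, and (H1) is clear.

Choose a Lipschitz field $Y$ on $\R^{N-1}$ whose outer normal component on $\partial W$ equals $1$. One can take an affine field if $W$ is a cuboid, and a Lipschitz extension of the normal otherwise. Put $X(x)=(Y(x'),2x_N+1)$. Then $X\cdot\nu=1$ on $\partial\Omega$, and also on the bottom and the lateral part of $\partial\Omega_\eps$. On the graph of $g_\eps$,
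\[
X\cdot\nu=\frac{1+2g_\eps-Y\cdot\nabla g_\eps}{\sqrt{1+|\nabla g_\eps|^2}}=1+O(\eps^{\alpha-1}).
\]
So (H2) holds, and Theorem \ref{t:C1} applies.
\end{proof}

For nonconstant $b$ and $1<\alpha\le3/2$, the spectrum of \eqref{eq:MDBS} is not stable \cite[Section 4]{FL}. In this range the difference between the two problems lies entirely in (H3). For $\alpha=1$ the normals do not converge, and our argument gives no conclusion.

\end{document}
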